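\documentclass[12pt,reqno]{amsart}

\usepackage{amssymb,enumerate,hyperref,a4}

\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\img}{img}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\pr}{pr}
\newcommand\OPS{\mathrm{OPS}}
\newcommand\HH{\mathcal H}
\newcommand\KK{\mathcal K}
\newcommand\PP{\mathcal P}
\newcommand\ii{\mathbf i}
\newcommand\ww{\mathbf w}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\begin{document}

\title{The eta invariant of the Rumin complex is the rho invariant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the eta invariant of a (2,3,5) distribution on a closed oriented 5-manifold, twisted by a unitary flat vector bundle, equals the rho invariant of Atiyah, Patodi, and Singer.
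Hence it does not depend on the distribution.
We give examples in which it is nonzero.
More generally, we identify the relative eta invariant of the Rumin complex with the rho invariant on closed oriented filtered manifolds of any odd dimension and any depth.
\end{abstract}

\maketitle

\section{Introduction}\label{S:intro}

Atiyah, Patodi, and Singer \cite{APS75,APS75b} obtained a smooth invariant from the spectrum of the odd signature operator by comparing its twisted and untwisted eta invariants.
Let $M$ be a closed connected oriented manifold of dimension $n=2m+1$, and let $F$ be a unitary flat vector bundle over $M$.
Put $\epsilon=1$ for odd $m$ and $\epsilon=\ii$ for even $m$.
For any Riemannian metric, the operator $Q=\epsilon\star d$ on $m$-forms is formally self-adjoint.
We indicate twisting by a subscript $F$, and write $\eta_S(s)=\sum\sign(\lambda)|\lambda|^{-s}$ for the sum over the nonzero eigenvalues of an operator $S$.
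The rho invariant
\begin{equation}\label{E:rho}
	\rho_F(M):=\eta_{Q_F}(0)-\rk(F)\cdot\eta_Q(0)
\end{equation}
is independent of the metric \cite[Thm~2.4]{APS75b}.
Our normalization agrees with the one in that paper up to a sign depending only on $m$.

On contact manifolds the analogous eta invariant of the Rumin complex was studied by Rumin \cite{R00} and by Biquard, Herzlich, and Rumin \cite{BHR07}.
Albin and Quan \cite[Cor~2]{AQ22} proved that its relative version equals \eqref{E:rho}, by constructing the heat kernel uniformly in the sub-Riemannian limit.

Haller \cite{H25} considered (2,3,5) distributions, that is, rank two subbundles $\mathcal D$ of the tangent bundle of a 5-manifold with growth vector $(2,3,5)$.
Here the middle Rumin differential and a graded inner product on the osculating algebras yield an operator $S=\ii\star D_2$ of Heisenberg order two.
He showed that $\eta_{S_F}(s)$ is entire and that
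\[
	\eta_F(M,\mathcal D,\mathfrak o):=\eta_{S_F}(0)
\]
depends only on $F$, the orientation $\mathfrak o$, and the connected component of $\mathcal D$ in the space of such distributions \cite[Thm~1]{H25}.
On (2,3,5) nilmanifolds he proved, by two separate computations, that this invariant and the rho invariant both vanish \cite[Thm~2 and Prop~6]{H25}.
Our first result determines the invariant in all cases.

\begin{theorem}\label{T:235}
For every (2,3,5) distribution $\mathcal D$ on a closed 5-manifold $M$, every orientation $\mathfrak o$, and every unitary flat vector bundle $F$,
\[
	\eta_F(M,\mathcal D,\mathfrak o)=\rho_F(M).
\]
In particular, the left hand side is independent of $\mathcal D$.
\end{theorem}

Thus the eta invariant cannot separate components of the space of (2,3,5) distributions, which bears on the question about the h-principle raised in \cite{H25}.
The vanishing on nilmanifolds, on the other hand, is not a general phenomenon.

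\begin{corollary}\label{C:ex}
For each $l\geq1$ there is a (2,3,5) distribution on a closed oriented 5-manifold and a unitary flat line bundle $F$ with $|\eta_F(M,\mathcal D,\mathfrak o)|=32l^2/9$.
\end{corollary}

Theorem~\ref{T:235} is a special case of a statement about filtered manifolds.
A filtration consists of subbundles
\[
	0=T^0\subseteq T^1\subseteq\cdots\subseteq T^r=TM,\qquad[\Gamma(T^i),\Gamma(T^j)]\subseteq\Gamma(T^{i+j}),
\]
where $T^j=TM$ for $j\geq r$.
The associated graded $\mathfrak tM$ is the bundle of osculating algebras, and $N=\sum_jj\rk(T^j/T^{j-1})$ is the homogeneous dimension.
Fix a Riemannian metric.
It identifies $TM$ with $\mathfrak tM$, and every graded inner product on $\mathfrak tM$ arises in this way.
Differential forms are then graded by weight, the dual of $T^j/T^{j-1}$ having weight $j$.
We write $\ww$ for the operator that multiplies by $w$ in weight $w$.
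Let $(E_q,D_q)$ be one of the following two complexes:
\begin{enumerate}[(a)]
\item the de~Rham complex;
\item the Rumin complex \cite{R99,R01}, with $E_q=\HH^q(\mathfrak tM)$, which is defined whenever the Betti numbers of the osculating algebras are constant.
\end{enumerate}
In general, $D_m$ is a matrix of operators of different Heisenberg orders.
As in \cite{R01,DH22}, we balance these orders using a positive operator $\Lambda$ of Heisenberg order one which preserves the weight, see \eqref{E:Lambda}.
For a real number $a<N/2$ put
\begin{equation}\label{E:S}
	S:=\Lambda^{\ww-a}\,(\epsilon\star D_m)\,\Lambda^{\ww-a}.
\end{equation}
If $E_m$ is concentrated in weight $a$, then $S=\epsilon\star D_m$ is a differential operator.
This is so for the Rumin complex of a contact manifold, where $a=m$ and $N=2m+2$, and of a (2,3,5) distribution, where $a=4$ and $N=10$.

\begin{theorem}\label{T:main}
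Let $M$ be a closed oriented filtered manifold of odd dimension $n$, let $F$ be a unitary flat vector bundle, and let $S$ be the operator \eqref{E:S} for either complex.
Then $S_F$ is essentially self-adjoint, its nonzero spectrum consists of isolated eigenvalues of finite multiplicity, and $\eta_{S_F}(s)$ converges absolutely for $\Re s>N/(N-2a)$.
The difference $\eta_{S_F}(s)-\rk(F)\,\eta_S(s)$ extends to an entire function, and
\[
	\bigl(\eta_{S_F}(s)-\rk(F)\,\eta_S(s)\bigr)\big|_{s=0}=\rho_F(M).
\]
If $S$ is a differential operator, this function vanishes at the negative odd integers.
If $n\equiv1$ mod $4$, then $\eta_S$ vanishes identically, so all of this holds for $\eta_{S_F}$ itself.
\end{theorem}

The osculating algebras may vary from point to point, their cohomology need not be pure, and $T^1$ need not be bracket generating.
For $n\equiv3$ mod $4$ the theorem concerns the relative invariant only.
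In the contact case Albin and Quan also compare the untwisted invariants, up to a local term, and we do not extend that part of their result.

We briefly describe the proof, which uses no sub-Riemannian limit.
A pseudolocal operator and its twist by $F$ have the same singularity along the diagonal.
Integrating the difference of their kernels defines a trace $\tau$ on an algebra which contains the Heisenberg operators of all filtrations at once.
The relative eta invariant is $\tau(\sign S)$.
Up to conjugation, $\sign S$ is an involution $J$ that splits the Hermitian form $\epsilon\int_Md\alpha\wedge\bar\beta$ into a positive and a negative part.
Two such involutions $J$ and $J'$ are intertwined by $J+J'$.
Hence they have the same trace if $J+J'$, modulo closed forms, has a pseudolocal inverse.
We construct this inverse by an energy estimate when $J$ and $J'$ belong to filtrations with sufficiently close Sobolev scales.
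Any filtration is joined to the trivial one by finitely many such steps.

Several of these ingredients have well-known models.
Lifting operators with small propagation goes back to Atiyah \cite{A76}, and Higson and Roe \cite{HR10} studied relative eta invariants of Dirac operators through relative traces.
The operator $J+J'$ is the usual tool for comparing two fundamental symmetries of a Krein space.
Our commutator conditions are in the spirit of Beals \cite{B77}, and the energy argument is of the kind used by Kohn and Nirenberg \cite{KN65}.
The splitting of the de~Rham complex is due to Rumin \cite{R99,R01}; see also \cite[Thm~E]{DH22}.

Section~\ref{S:trace} introduces the relative trace, and Section~\ref{S:tame} contains the commutator estimates.
In Section~\ref{S:deRham} we prove Theorem~\ref{T:main} for the de~Rham complex.
In Section~\ref{S:Rumin} we pass to the Rumin complex and deduce Theorem~\ref{T:235}.
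Corollary~\ref{C:ex} is proved in Section~\ref{S:ex}.

\section{The relative trace}\label{S:trace}

All vector bundles are Hermitian, and real bundles are complexified.
We call an operator $A\colon\Gamma(E)\to\Gamma(E')$ \emph{pseudolocal} if $A$ and its formal adjoint are continuous on smooth sections and its Schwartz kernel is smooth off the diagonal.
Such operators extend to distributions.
They are closed under composition, and the smoothing operators form an ideal.
For smooth functions we write $\varphi\prec\psi$ if $\psi=1$ near the support of $\varphi$.

A \emph{flat chart} is an open subset of $M$ with a parallel unitary frame of $F$.
Over a flat chart we identify $E\otimes F$ with $E\otimes\mathbb C^{\rk F}$, and we abbreviate $A\otimes1$ to $A$.
A pair of pseudolocal operators
\[
	A\colon\Gamma(E)\to\Gamma(E'),\qquad A_F\colon\Gamma(E\otimes F)\to\Gamma(E'\otimes F)
\]
is called \emph{matched} if $\psi(A_F-A)\varphi$ is smoothing for all $\varphi,\psi$ supported in a common flat chart.
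We usually denote the pair by its first member.
If $E=E'$, the pointwise trace of the kernel of $A_F-A$ on the diagonal is a smooth density which does not depend on the flat chart.
Its integral is the \emph{relative trace} $\tau(A)$.
If $\varphi_i$ is a partition of unity and $\varphi_i\prec\psi_i$, with $\psi_i$ supported in a flat chart, then
\begin{equation}\label{E:tau}
	\tau(A)=\sum_i\tr\bigl(A_F\varphi_i-\psi_iA\varphi_i\bigr).
\end{equation}
A differential operator and its twist are matched and have relative trace zero.
Any two sufficiently regularizing operators that are matched satisfy $\tau(A)=\tr(A_F)-\rk(F)\tr(A)$.
Any two smoothing operators are matched.

\begin{lemma}\label{L:trace}
Sums, products, and adjoints of matched pairs are matched.
If both members of a matched pair have pseudolocal inverses, then the inverses are matched.
Moreover, $\tau(AB)=\tau(BA)$ for matched pairs $A$ and $B$.
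\end{lemma}

\begin{proof}
The claim is clear for sums and adjoints.
If $\varphi,\psi\prec\chi$ in a flat chart, then modulo smoothing operators
\[
	\psi A_FB_F\varphi\equiv\psi A_F\chi\cdot\chi B_F\varphi\equiv\psi A\chi\cdot\chi B\varphi\equiv\psi AB\varphi.
\]
For $R=A^{-1}$ and $R_F=A_F^{-1}$ we have
\begin{equation}\label{E:inv}
	R_F\psi-\psi R=R_F(\psi A-A_F\psi)R.
\end{equation}
If $\varphi\prec\varphi'\prec\psi$, then $(\psi A-A_F\psi)\varphi'$ and $(1-\varphi')R\varphi$ are smoothing.
Hence so is $R_F\varphi-\psi R\varphi$.

For the trace property choose $\varphi_i\prec\psi_i$ as in \eqref{E:tau} with very small supports.
Put $A'=\sum\psi_iA\varphi_i$, and define $A'_F$ by the same formula using the flat charts.
Then $A-A'$ and $A_F-A'_F$ are smoothing.
Define $B'$ and $B'_F$ likewise.
If the supports are small enough, the kernels of $A'_FB'_F$ and $A'B'$ agree near the diagonal in every flat chart.
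So $\tau(A'B')=0$, and similarly $\tau(B'A')=0$.
It remains to treat products in which one factor is smoothing.
For these the claim follows from the trace property of $\tr$.
\end{proof}

\section{Commutator estimates on filtered manifolds}\label{S:tame}

We interpolate between the given filtration and the trivial one.
For rational $\theta\in[0,1]$ assign to sections of $T^j$ the degree $1+\theta(j-1)$.
These degrees lie in $[1,r]$ and are subadditive in $j$.
After multiplication by the denominator of $\theta$ they therefore define a filtered manifold in the sense of \cite{DH22}, where repeated terms are permitted.
We use the Heisenberg calculus \cite{EY19} of this filtered manifold, dividing all orders by the denominator again.
A $q$-form of weight $w$ has $\theta$-weight $(1-\theta)q+\theta w$, and the homogeneous dimension is $N_\theta=(1-\theta)n+\theta N$.
Thus $\theta=0$ gives the classical calculus and $\theta=1$ gives the original filtration.
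As long as only one $\theta$ is involved we omit it from the notation, so that weights, orders, and $N$ refer to $\theta$.

We use the following results of Dave and Haller.
\begin{enumerate}[(H1)]
\item The Heisenberg classes $\Psi^k$ and their principal symbols are compatible with products and adjoints.
There are Sobolev spaces $H^s$, with compact inclusions, such that $H^0=L^2$, $(H^s)^*=H^{-s}$, and $\bigcap_sH^s$ is the space of smooth sections.
Operators in $\Psi^k$ map $H^s$ to $H^{s-\Re k}$ \cite[\S3]{DH22}.
\item An operator in $\Psi^k$ has a left parametrix in $\Psi^{-k}$ if it is Rockland, that is, if its principal symbol is injective on the smooth vectors of each nontrivial irreducible unitary representation of each osculating group \cite[Thm~A]{DH22}.
\item If $\Delta$ is a positive Rockland differential operator of order $\kappa>0$, then $\Delta^z\in\Psi^{\kappa z}$, and $\Delta^z$ is trace class for $\kappa\Re z<-N$ \cite[Thm~2 and Cor~2]{DH20}.
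\end{enumerate}

Choose finitely many vector fields $X_i\in\Gamma(T^{j_i})$ such that those with $j_i\leq j$ span $T^j$, and let $k_i$ denote their degrees.
Choose $\kappa>0$ such that all $l_i=\kappa/2k_i$ are integers.
On a bundle with a metric connection put
\begin{equation}\label{E:Lambda}
	\Delta=1+\sum_i\bigl(\nabla_{X_i}^{l_i}\bigr)^*\nabla_{X_i}^{l_i},\qquad\Lambda=\Delta^{1/\kappa}.
\end{equation}
On graded bundles we take $\nabla$ to preserve the grading.
On the bundles $E_q$ we take it to be real, and on $E\otimes F$ we use the tensor product connection.
A smooth vector annihilated by the symbol of $\Delta$ is annihilated by all $X_i$, so $\Delta$ is Rockland.
Hence $\|\Lambda^su\|_{L^2}$ is a norm for $H^s$, and these spaces form a complex interpolation scale.

We say that an operator \emph{has order $k$} if it is bounded $H^s\to H^{s-k}$ for all real $s$.
We write $\OPS^t$ for the ordinary pseudodifferential operators with symbols in $S^t_{1,0}$, and $W^t$ for the ordinary Sobolev spaces.

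\begin{lemma}\label{L:sob}
(a) An operator $P\in\OPS^t$ has order $t$ if $t\leq0$, and order $rt$ if $t\geq0$.

(b) For all $\theta,\theta'$ and $s$ there is a continuous inclusion $H_\theta^s\subseteq H_{\theta'}^{s-r|\theta-\theta'||s|}$.
\end{lemma}

\begin{proof}
(a) Commutation with $\nabla_X$ preserves $\OPS^t$.
Hence $\Delta^lP=\sum_\alpha P_\alpha\nabla_\alpha$, where $P_\alpha\in\OPS^t$ and each $\nabla_\alpha$ is a product of operators $\nabla_{X_i}$ of total degree at most $l\kappa$.
For $t=0$ this shows that $P$ is bounded on $H^{l\kappa}$.
For $t=-1$ we absorb the first factor of $\nabla_\alpha$, if there is one, into $P_\alpha$, and find that $P\colon H^{l\kappa-1}\to H^{l\kappa}$ is bounded.
Duality and interpolation settle these two cases.
For $t=1$ write $P=P_0+\sum P_i\nabla_{X_i}$ with coefficients in $\OPS^0$.
Composition gives all integers $t$.
The remaining $t$ follow by Stein interpolation for the family $(1+\nabla^*\nabla)^{z/2}$, whose imaginary powers grow polynomially in $\OPS^0$.

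(b) Put $c=1+r|\theta-\theta'|$.
Each $\theta'$-degree is at most $c$ times the corresponding $\theta$-degree.
Applying this to $\Delta_{\theta'}^l$ gives $H_\theta^{cs}\subseteq H_{\theta'}^s$ for $s=l\kappa'$, and then for all $s\geq0$ by interpolation.
Exchanging $\theta$ and $\theta'$ and dualizing gives $H_\theta^s\subseteq H_{\theta'}^{cs}$ for $s\leq0$.
These two inclusions imply the claim.
\end{proof}

Let $\PP$ be the Fr\'echet space of scalar operators in $\OPS^{1/2r}$.
Fix an isometric embedding of each bundle into a trivial one, treating homogeneous summands separately.
An operator $P\in\PP$ acts on sections componentwise, followed by the orthogonal projection.
This action has scalar principal symbol.
Neither $\PP$ nor its action depends on $\theta$.
Put $\ad_PA=PA-AP$.
We call $A$ \emph{tame of order $k$} if
\[
	\ad_{P_1}\cdots\ad_{P_j}A\quad\text{has order}\quad k-j\gamma
\]
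for all $j\geq0$, all $P_1,\dotsc,P_j\in\PP$, and all $\gamma<\frac12$.

Smoothing operators are tame of every order.
Adjoints and products of tame operators are tame, and orders add.
Tame operators are pseudolocal, because
\begin{equation}\label{E:off}
	\varphi A\psi=\varphi(\ad_\chi^jA)\psi
\end{equation}
whenever $\chi=1$ on the support of $\varphi$ and $\chi=0$ on the support of $\psi$.

Differential operators of Heisenberg order $k$ are tame of order $k$.
Indeed, a $j$-fold commutator of a bundle map lies in $\OPS^{-j/2}$.
A $j$-fold commutator of $\nabla_X$ lies in $\OPS^{1/2r}$ for $j=1$, and in $\OPS^{1-j/2}$ for $j\geq2$.
By Lemma~\ref{L:sob}(a) these have order $-j/2$ and $1-j/2$, respectively.

\begin{lemma}\label{L:powers}
Let $A$ be formally self-adjoint, positive, and tame of order $k>0$, and suppose $A\colon H^s\to H^{s-k}$ is bijective for all $s$.
Then $A^{-z}$ is tame of order $-k\Re z$ for all $z\in\mathbb C$.
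If $A$ is a matched pair of such operators and $B$ is a matched pair of tame operators, then $BA^{-z}$ is matched and $\tau(BA^{-z})$ is entire.
\end{lemma}

\begin{proof}
The operator $A$ is self-adjoint on the domain $H^k$, with spectrum in $[2c,\infty)$ for some $c>0$.
By interpolation and duality, $\|A^{s/k}u\|_{L^2}$ is a norm for $H^s$.
Hence $A^{-z}$ has order $-k\Re z$.
Moreover, for $\Re\lambda=c$ and $0\leq\vartheta\leq1$, the resolvent $R=(A-\lambda)^{-1}$ has norm $O(|\lambda|^{\vartheta-1})$ as a map $H^s\to H^{s+\vartheta k}$.

Since $\ad_PR=-R(\ad_PA)R$, a $j$-fold commutator of $R$ is a linear combination of products $RA_1R\cdots A_lR$.
Here the $A_i$ are iterated commutators of $A$, with $j$ commutators in total.
Use the resolvent estimate with $\vartheta=1$ for all factors $R$ but one.
This gives
\begin{equation}\label{E:res}
	\bigl\|\ad_{P_1}\cdots\ad_{P_j}R\bigr\|_{H^s\to H^{s+\vartheta k+j\gamma}}=O\bigl(|\lambda|^{\vartheta-1}\bigr).
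\end{equation}
We insert this into
\begin{equation}\label{E:cauchy}
	A^{-z}=\frac1{2\pi\ii}\int_{c-\ii\infty}^{c+\ii\infty}\lambda^{-z}(A-\lambda)^{-1}d\lambda,\qquad\Re z>0.
\end{equation}
For $0<\Re z\leq1$ we find that the $j$-fold commutators of $A^{-z}$ have order $-\vartheta k-j\gamma$ for all $\vartheta<\Re z$ and $\gamma<\frac12$.
For $j\geq1$ this is the required bound, as both inequalities are strict.
The other values of $z$ are reached by multiplying with powers of $A$ or $A^{-1}$.

Now let $\varphi\prec\varphi'\prec\psi$ in a flat chart.
By \eqref{E:off} and \eqref{E:res}, the family $(1-\varphi')R\varphi$ is bounded in the space of smoothing operators.
As $(B_F\psi-\psi B)\varphi'$ is smoothing, the family $(B_F\psi-\psi B)R\varphi$ is bounded in this space too.
The same holds with $A$ in place of $B$.
By \eqref{E:inv}, it then also holds for
\[
	B_FR_F\varphi-\psi BR\varphi=(B_F\psi-\psi B)R\varphi+B_FR_F(\psi A-A_F\psi)R\varphi.
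\]
By \eqref{E:cauchy}, therefore, $B_FA_F^{-z}\varphi-\psi BA^{-z}\varphi$ is a holomorphic family of smoothing operators for $\Re z>1$.
Replacing $B$ by $BA^l$ extends this to all $z$.
Now use \eqref{E:tau}.
\end{proof}

In particular, $\Lambda^z$ is tame of order $\Re z$ and is matched with $\Lambda_F^z$.
The next lemma will be applied to a sum of operators from two different calculi.
It does not require $T$ itself to be bounded from $H$ to $H^*$.

\begin{lemma}\label{L:inverse}
Let $H$ be a Hilbert space with continuous inclusions $W^t\subseteq H\subseteq W^{-t}$, in which smooth sections are dense.
Let $H^*$ be its dual with respect to the $L^2$ pairing.
Suppose $T$ is pseudolocal and formally self-adjoint, and
\begin{enumerate}[(i)]
\item $\langle Tv,v\rangle\geq c\|v\|_H^2$ for some $c>0$ and all smooth $v$;
\item $\ad_{P_1}\cdots\ad_{P_j}T\colon H\to H^*$ is bounded for all $j\geq1$ and $P_i\in\PP$.
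\end{enumerate}
Then $T$ has a pseudolocal inverse.
\end{lemma}

\begin{proof}
By (i), $c\|v\|_H\leq\|Tv\|_{H^*}$ for smooth $v$.
So, by the Hahn--Banach theorem, for each $f\in H^*$ there is $u\in H$ with $Tu=f$ as distributions.
We claim that $u$ is smooth wherever $f$ is smooth.

Suppose $f$ is smooth near the support of a real function $\varphi$.
Let $I_\delta$ be a scalar Friedrichs mollifier, that is, a family of smoothing operators which is bounded in $\OPS^0$ and converges strongly to the identity as $\delta\to0$.
Put
\[
	P_\delta=\varphi(1+d^*d)^{1/4r}I_\delta\varphi,\qquad P_0=\varphi(1+d^*d)^{1/4r}\varphi.
\]
The family $P_\delta$ is bounded in $\PP$.
The multilinear maps in (ii) are separately continuous by the closed graph theorem, hence jointly continuous.
Thus $\ad_{P_\delta}^iT\colon H\to H^*$ is bounded uniformly in $\delta$ for each $i\geq1$.
We have
\[
	P_\delta^jT=\sum_{i=0}^j\binom ji\bigl(\ad_{P_\delta}^iT\bigr)P_\delta^{j-i},
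\]
and $P_\delta^ju$ is smooth for $j\geq1$.
Consequently,
\[
	c\|P_\delta^ju\|_H\leq\|TP_\delta^ju\|_{H^*}\leq\|P_\delta^jf\|_{H^*}+C_j\sum_{i<j}\|P_\delta^iu\|_H.
\]
The first term on the right is bounded in $\delta$, since $\varphi f$ is smooth.
By induction, $\|P_\delta^ju\|_H$ is bounded in $\delta$ for every $j$.
Hence $P_0^ju\in H\subseteq W^{-t}$ for every $j$.
On $\{\varphi\neq0\}$ the operator $P_0^j$ is elliptic of ordinary order $j/2r$, so $u$ is smooth there.
This proves the claim.

Taking $\varphi=1$ we see that $T$ is bijective on smooth sections.
Its inverse is continuous and formally self-adjoint, and so extends to an inverse of $T$ on distributions.
If $\varphi$ and $\psi$ have disjoint supports, the claim shows that $\varphi T^{-1}\psi$ maps $W^t$ into smooth sections.
The same is true for its adjoint.
By the closed graph theorem and duality, $\varphi T^{-1}\psi$ is bounded $W^t\to W^{t'}$ and $W^{-t'}\to W^{-t}$ for all $t'$.
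By interpolation it is bounded $W^{(t-t')/2}\to W^{(t'-t)/2}$ for all $t'$, hence smoothing.
\end{proof}

\section{The eta invariant of the de Rham complex}\label{S:deRham}

On a graded bundle $E=\bigoplus_wE^w$ put
\[
	Y=\Lambda^{N/2-\ww},\qquad\mathbf H^s=Y^{-1}H^s=\bigoplus_wH^{s+N/2-w}(E^w).
\]
We call an operator $B$ \emph{graded tame} if $YBY^{-1}$ is tame of order zero.
Equivalently, its component from weight $w$ to weight $w'$ is tame of order $w'-w$.
Differential operators whose components have these Heisenberg orders are said to have graded order zero.

The differentials of the de~Rham complex, for any $\theta$, and those of the Rumin complex, for $\theta=1$, have graded order zero.
Both complexes are graded Rockland \cite[Thms~B and~C]{DH22}, see also \cite[Thm~5.2]{R01}.
This means that the matrices of principal symbols form an exact sequence on the smooth vectors of every nontrivial irreducible unitary representation.
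In both cases $\star$ maps weight $w$ to weight $N-w$, and $Q=\epsilon\star D_m$ is formally self-adjoint; for the Rumin complex see \eqref{E:QL} below.
The component of $Q$ from weight $w$ to weight $w'$ thus has Heisenberg order $N-w-w'$.

A \emph{polarization} of $Q$ is a graded tame operator $J$ such that
\begin{equation}\label{E:pol}
	\begin{gathered}
	J|_{\ker Q}=0,\qquad QJ^2=Q,\qquad(QJ)^*=QJ,\\
	\langle QJ\alpha,\alpha\rangle\geq c\|YJ^2\alpha\|_{L^2}^2
	\end{gathered}
\end{equation}
on smooth sections, for some $c>0$.
A \emph{matched polarization} is a matched pair consisting of polarizations of $Q$ and $Q_F$.
From now on each construction is carried out for both members of a pair simultaneously.

\begin{proposition}\label{P:eta}
Consider the de~Rham complex for any $\theta$, or the Rumin complex for $\theta=1$, and let $a<N/2$.
The operator $S$ in \eqref{E:S} has all the properties stated in Theorem~\ref{T:main}, except possibly for the value at $s=0$.
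Moreover,
\[
	J=\Lambda^{\ww-a}\sign(S)\Lambda^{a-\ww}
\]
is a matched polarization of $Q$, and
\[
	\bigl(\eta_{S_F}(s)-\rk(F)\,\eta_S(s)\bigr)\big|_{s=0}=\tau(J).
\]
\end{proposition}

\begin{proof}
Put $k=N-2a>0$ and $C=\Lambda^{a-\ww}D_{m-1}\Lambda^{\ww-a+k}$.
Both $S$ and $C$ belong to $\Psi^k$, are tame of order $k$, and are matched.
Moreover, $SC=0$.
By the graded Rockland condition, in a nontrivial irreducible representation the kernel of the symbol of $S$ is the image of the symbol of $C$.
A smooth vector annihilated by the symbol of $S^2+CC^*$ is annihilated by the symbols of $S$ and $C^*$, and is therefore zero.
Thus $S^2+CC^*$ is Rockland.
Being formally self-adjoint, it has a two-sided parametrix by (H2).
The orthogonal projection $K$ onto its kernel is smoothing, and
\[
	A=S^2+CC^*+K
\]
satisfies the hypotheses of Lemma~\ref{L:powers}, with order $2k$.

We have $SA=S^3=AS$.
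The eigenspaces of $A$ are finite dimensional and consist of smooth sections.
Hence $L^2$ has an orthonormal basis of smooth joint eigenvectors, and $S$ is essentially self-adjoint.
If $S$ has the eigenvalue $\lambda\neq0$ on a vector, then $A$ has the eigenvalue $\lambda^2$.
This gives the assertion about the nonzero spectrum, and
\[
	\sign(S)|S|^{-s}=SA^{-(s+1)/2}.
\]
This operator has order $-k\Re s$, so it is trace class for $k\Re s>N$ by (H3).
For large $\Re s$ we obtain
\[
	\eta_{S_F}(s)-\rk(F)\,\eta_S(s)=\tau\bigl(SA^{-(s+1)/2}\bigr),
\]
and the right hand side is entire by Lemma~\ref{L:powers}.
At $s=0$ it equals $\tau(\sign S)=\tau(J)$.
At $s=-2l-1$ it equals $\tau(S^{2l+1})$, which is zero if $S$ is a differential operator.
If $m$ is even, the untwisted operator $S$ anticommutes with complex conjugation, so $\eta_S=0$.

It remains to check that $J$ is a polarization.
It is graded tame because $\sign(S)=SA^{-1/2}$ is tame of order zero and $YJY^{-1}=\Lambda^{k/2}\sign(S)\Lambda^{-k/2}$.
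The three identities in \eqref{E:pol} follow from $Q=\Lambda^{a-\ww}S\Lambda^{a-\ww}$.
Finally, with $\beta=\Lambda^{a-\ww}\alpha$,
\begin{align*}
	\langle QJ\alpha,\alpha\rangle=\langle|S|\beta,\beta\rangle&=\|A^{1/4}\sign(S)^2\beta\|_{L^2}^2\\
	&\geq c\|\Lambda^{k/2}\sign(S)^2\beta\|_{L^2}^2=c\|YJ^2\alpha\|_{L^2}^2.\qedhere
\end{align*}
\end{proof}

The following proposition is the main step.
Note that the operator $Q=\epsilon\star d$ is the same for all $\theta$.

\begin{proposition}\label{P:comp}
For every rational $\theta\in[0,1]$, every matched polarization $J$ of $Q=\epsilon\star d$ satisfies $\tau(J)=\rho_F(M)$.
\end{proposition}

\begin{proof}
In this proof $N$ and $w$ refer to the original filtration.
Matched polarizations exist for every $\theta$ by Proposition~\ref{P:eta}.
For $\theta=0$ and $a=m$ we have $S=Q$, so the polarization constructed there has relative trace $\rho_F(M)$.
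It therefore suffices to prove $\tau(J)=\tau(J')$ whenever $J$ and $J'$ are matched polarizations for parameters satisfying
\[
	|\theta-\theta'|\leq\frac1{16rN}.
\]

On $m$-forms of weight $w$, the space $\mathbf H_\theta^0$ has the Sobolev exponent
\[
	e_\theta=\tfrac12(1-\theta)+\theta\bigl(\tfrac N2-w\bigr).
\]
Since $|e_\theta|\leq N/2$ and $|e_\theta-e_{\theta'}|\leq N|\theta-\theta'|$, Lemma~\ref{L:sob}(b) yields
\begin{equation}\label{E:incl}
	H:=\mathbf H_\theta^0\subseteq\mathbf H_{\theta'}^{-1/8}.
\end{equation}

Put $\Pi=J^2$.
By \eqref{E:pol}, the image of $1-\Pi$ lies in $\ker Q$, on which $J$ and $J'$ vanish.
The same holds for $1-J'^2$.
Hence
\[
	J\Pi=J=\Pi J,\qquad\Pi^2=\Pi,\qquad J'\Pi=J',\qquad\Pi J'^2=\Pi.
\]
The operator $G=QJ+QJ'$ is formally self-adjoint and satisfies $G\Pi=G$.
Therefore $\Pi^*G=G$, and likewise $\Pi^*Q=Q$.
Consider the matched pair
\[
	T=G+(1-\Pi)^*Y_\theta^2(1-\Pi),
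\]
for which $T\Pi=G=\Pi^*T$.

We verify the hypotheses of Lemma~\ref{L:inverse}.
The space $H$ lies between two ordinary Sobolev spaces by Lemma~\ref{L:sob}(a).
Since $QJ'\geq0$,
\[
	\langle T\alpha,\alpha\rangle\geq c\|Y_\theta\Pi\alpha\|_{L^2}^2+\|Y_\theta(1-\Pi)\alpha\|_{L^2}^2\geq c'\|\alpha\|_H^2,
\]
which is (i).
The operator $Y_\theta^{-1}(T-QJ')Y_\theta^{-1}$ is tame of order zero for $\theta$.
So all iterated commutators of $T-QJ'$ are bounded $H\to H^*$.
Similarly, $Y_{\theta'}^{-1}QJ'Y_{\theta'}^{-1}$ is tame of order zero for $\theta'$.
For $j\geq1$, a $j$-fold commutator of $QJ'$ therefore gains at least $1/4$ in the $\theta'$-scale, and is bounded
\[
	\mathbf H_{\theta'}^{-1/8}\to\bigl(\mathbf H_{\theta'}^{-1/8}\bigr)^*.
\]
By \eqref{E:incl} it is bounded $H\to H^*$, which gives (ii).
Thus $T$ has a pseudolocal inverse, and $T^{-1}$ is matched by Lemma~\ref{L:trace}.

Now define matched pairs
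\[
	U=J+\Pi J',\qquad V=\Pi T^{-1}Q.
\]
We have $QU=G=T\Pi$, whence $VU=\Pi$.
Furthermore,
\[
	QUV=GT^{-1}Q=\Pi^*Q=Q.
\]
So $UV-1$ takes values in $\ker Q$, and $UV=\Pi UV=\Pi$.
Finally,
\[
	UJ=\Pi+\Pi J'J=\Pi J'U.
\]
The trace property now gives
\[
	\tau(J)=\tau(JVU)=\tau(UJV)=\tau(\Pi J'UV)=\tau(\Pi J'\Pi)=\tau(J').\qedhere
\]
\end{proof}

Propositions~\ref{P:eta} and~\ref{P:comp}, with $\theta=1$, prove Theorem~\ref{T:main} for the de~Rham complex.

\section{The eta invariant of the Rumin complex}\label{S:Rumin}

In this section $\theta=1$, and the osculating algebras have constant Betti numbers.
We first recall the construction of the Rumin complex \cite{R99,R01}.
The weight preserving part of $d$ is the fiberwise Chevalley--Eilenberg differential $\partial$, and $d-\partial$ strictly raises the weight.
As $\partial$ has constant rank in each degree, there is an orthogonal decomposition into graded bundles
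\[
	\textstyle\bigwedge T^*M=\HH\oplus\KK\oplus\img\partial,\qquad\KK=\img\partial^*,\quad\HH=\ker\partial\cap\ker\partial^*.
\]
Nilpotent Lie algebras are unimodular, so $\partial^*=\pm\star\partial\,\star$.
Hence $\star$ preserves $\HH$ and exchanges $\KK$ with $\img\partial$.

Let $b$ be the fiberwise pseudoinverse of $\partial$.
The differential operator $Z=b(d-\partial)$ raises the weight and is thus nilpotent.
Put $h=(1+Z)^{-1}b$.
This operator has image $\Gamma(\KK)$ and kernel $\Gamma(\HH\oplus\KK)$.
On $\Gamma(\KK)$ we have $bd=1+Z$, whence $hd=1$ there.
It follows that $hd$ and $dh$ are idempotents whose products vanish.
Define
\[
	L=(1-hd)|_{\Gamma(\HH)},\qquad p=\pr_\HH(1-hd-dh),\qquad D=pdL.
\]
All these differential operators have graded order zero, and
\begin{equation}\label{E:hom}
	pL=1,\qquad Lp+hd+dh=1,\qquad dL=LD,\qquad pd=Dp.
\end{equation}
Moreover, $L\alpha-\alpha\in\Gamma(\KK)$, $hdL=0$, and $p$ vanishes on $\Gamma(\KK)$.
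The complex $(\Gamma(\HH),D)$ is the Rumin complex.
We write $Q=\epsilon\star d$ on $m$-forms and $Q_\HH=\epsilon\star D$ on $\Gamma(\HH^m)$.

For $\alpha\in\Gamma(\HH^m)$, the form $QL\alpha=\epsilon\star LD\alpha$ differs from $Q_\HH\alpha$ by a section of $\img\partial$.
Hence, for $\beta\in\Gamma(\HH^m)$ and $\xi\in\Gamma(\KK^m)$,
\begin{equation}\label{E:QL}
	\langle QL\alpha,L\beta\rangle=\langle Q_\HH\alpha,\beta\rangle,\qquad\langle QL\alpha,\xi\rangle=0.
\end{equation}

\begin{proposition}\label{P:Rumin}
For every matched polarization $J_\HH$ of $Q_\HH$ there is a matched polarization $J$ of $Q$ with $\tau(J)=\tau(J_\HH)$.
\end{proposition}

\begin{proof}
We first bring $Q$ into a normal form on $\Gamma(\KK^m)$.
The bundle map $Q_0=\epsilon\star\partial$ is a self-adjoint automorphism of $\KK^m$ taking weight $w$ to weight $N-w$.
So $|Q_0|$ preserves the weight, and $\sigma=\sign(Q_0)$ is a self-adjoint involution taking weight $w$ to weight $N-w$.
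Since $\partial b$ is the orthogonal projection onto $\img\partial=\star\KK$,
\[
	\langle Q\xi,\xi'\rangle=\langle\epsilon\star\partial bd\xi,\xi'\rangle=\langle Q_0(1+Z)\xi,\xi'\rangle,\qquad\xi,\xi'\in\Gamma(\KK^m).
\]
This form is Hermitian, so $Z^*Q_0=Q_0Z$ on $\Gamma(\KK^m)$.
Put
\[
	\Phi=(1+Z)^{-1/2}|Q_0|^{-1/2},
\]
where the first factor is given by its finite binomial series.
Then $\Phi$ and $\Phi^{-1}$ are differential operators of graded order zero on $\KK^m$, and $\langle Q\Phi\xi,\Phi\xi'\rangle=\langle\sigma\xi,\xi'\rangle$.

Let $\omega=\Phi^{-1}hd$.
By \eqref{E:hom}, every $m$-form decomposes as $\alpha=Lp\alpha+\Phi\omega\alpha+dh\alpha$, and the last summand lies in $\ker Q$.
Together with \eqref{E:QL} this gives
\begin{equation}\label{E:split}
	Q=p^*Q_\HH p+\omega^*\sigma\omega,\qquad pL=1,\quad\omega\Phi=1,\quad p\Phi=0,\quad\omega L=0.
\end{equation}

On $\KK^m$ choose a metric connection preserving both the grading and $\sigma$.
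To obtain one, average any graded metric connection with its conjugate under $\sigma$.
The corresponding $\Lambda$ commutes with $\sigma$, so $\sigma Y=Y^{-1}\sigma$.
Therefore
\[
	J_0:=Y^{-1}\sigma Y
\]
is graded tame and matched, with $J_0^2=1$ and $\sigma J_0=Y^2$.
Also $\tau(J_0)=\tau(\sigma)=0$, since $\sigma$ is a bundle map.

Define $J=LJ_\HH p+\Phi J_0\omega$.
This is graded tame and matched.
If $d\alpha=0$, then $\omega\alpha=0$ and $Dp\alpha=0$, so $J\alpha=0$.
By \eqref{E:split},
\[
	J^2=LJ_\HH^2p+\Phi\omega,\qquad QJ=p^*Q_\HH J_\HH p+\omega^*Y^2\omega.
\]
Hence $QJ^2=Q$, and $QJ$ is formally self-adjoint.
As $L$ and $\Phi$ are bounded on $\mathbf H^0$,
\[
	\langle QJ\alpha,\alpha\rangle\geq c\|YJ_\HH^2p\alpha\|_{L^2}^2+\|Y\omega\alpha\|_{L^2}^2\geq c'\|YJ^2\alpha\|_{L^2}^2.
\]
Thus $J$ is a matched polarization, and
\[
	\tau(J)=\tau(J_\HH pL)+\tau(J_0\omega\Phi)=\tau(J_\HH).\qedhere
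\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:main}]
Only the Rumin complex remains to be considered.
By Proposition~\ref{P:eta}, the value at $s=0$ is the relative trace of a matched polarization of $Q_\HH$.
By Propositions~\ref{P:Rumin} and~\ref{P:comp} this equals $\rho_F(M)$.
The other assertions are contained in Proposition~\ref{P:eta}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:235}]
For the filtration $\mathcal D\subseteq[\mathcal D,\mathcal D]\subseteq TM$ we have $N=10$, and $\HH^2$ is concentrated in weight $4$.
The Rumin differential is independent of the splitting in this case \cite[\S3.1]{H22}.
Choose a Riemannian metric inducing the given graded inner product on $\mathfrak tM$, and take $a=4$.
Then \eqref{E:S} is the operator $\ii\star D_2$ of \cite{H25}.
Since $5\equiv1$ mod $4$, Theorem~\ref{T:main} gives $\eta_{S_F}(0)=\rho_F(M)$.
\end{proof}

\section{The eta invariant of rolling surfaces}\label{S:ex}

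\begin{proof}[Proof of Corollary~\ref{C:ex}]
Let $\Sigma_1$ and $\Sigma_2$ be closed oriented surfaces of genus $3l+1$, with constant curvatures $-1$ and $-2$.
Let $M$ be the circle bundle over $B=\Sigma_1\times\Sigma_2$ formed by the orientation preserving isometries $T_x\Sigma_1\to T_y\Sigma_2$.
As the curvatures differ everywhere, rolling without slipping or twisting defines a (2,3,5) distribution on $M$ \cite{BH93,AN14}.

The Euler class of $M\to B$ is the difference of the Euler classes of the two factors, each of which has degree $-6l$.
It therefore equals $3x$ for an integral class $x$ with $\bigl|\int_Bx^2\bigr|=8l^2$.
Let $X$ be the disc bundle with Euler class $x$.
The group of third roots of unity acts on the fibers of $X$, and $\tilde M=\partial X$ is a threefold cyclic covering of $M$.
Let $F$ be the flat line bundle associated with the tautological character of this group.
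By \cite[Thm~2.9]{APS75b},
\[
	\rho_F(M)=\pm\frac13\sum_{g\neq1}\sigma(g,\tilde M)\,(g-1),\qquad\sigma(g,\tilde M)=L(g,X)-\sign(g,X).
\]
Here $\sign(g,X)$ is the $g$-signature, and $L(g,X)$ is the fixed point term of the $G$-signature theorem \cite[Thm~6.12 and \S7]{AS68}.

Each $g$ is isotopic to the identity and $\dim X=6$, so $\sign(g,X)=0$.
The fixed point set of $g=e^{\ii\vartheta}\neq1$ is $B$, and $p_1(B)=0$.
Hence, up to a sign independent of $g$,
\[
	L(g,X)=4\int_B\coth\frac{x+\ii\vartheta}2=\ii\,\frac{\cos(\vartheta/2)}{\sin^3(\vartheta/2)}\int_Bx^2.
\]
For $\vartheta=\pm2\pi/3$ the trigonometric factor is $\pm4/(3\sqrt3)$.
We conclude that
\[
	|\rho_F(M)|=\frac13\cdot\frac4{3\sqrt3}\cdot\sqrt3\cdot8l^2=\frac{32l^2}9,
\]
and Theorem~\ref{T:235} completes the proof.
\end{proof}

\end{document}
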